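\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cT}{{\cal T}}
\newcommand{\finproof}{{\hfill \rule{5pt}{5pt}}}

\begin{document}

\begin{center}
{\LARGE From a covariant transfer matrix to boundary symmetries}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Doikou's theorem that the transfer matrix of the open $U_q(\widehat{gl_n})$ spin chain with one non-diagonal boundary commutes with the boundary non-local charges. The transfer matrix is viewed as a linear function of an arbitrary boundary matrix, and conjugation by the constant monodromy matrices is shown to act on this matrix alone. The commutator with the charges is then given by an exact formula, which vanishes by a single relation of the affine Hecke algebra. Neither the reflection equation with spectral parameter nor crossing symmetry is used. The same covariance gives the $U_q(gl_{n-2})$ invariance and, for a different left boundary, the conservation of the affine charge. The results hold for every $n$ and every length of the chain, independently of the representation.
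\end{abstract}

\section{Introduction}

Open integrable spin chains are built from a solution $R(\lambda)$ of the Yang--Baxter equation and a solution $K(\lambda)$ of the reflection equation \cite{cherednik,sklyanin},
\begin{multline}\label{re}
R_{12}(\lambda_1-\lambda_2)\,K_1(\lambda_1)\,R_{21}(\lambda_1+\lambda_2)\,K_2(\lambda_2)\\
=K_2(\lambda_2)\,R_{12}(\lambda_1+\lambda_2)\,K_1(\lambda_1)\,R_{21}(\lambda_1-\lambda_2).
\end{multline}
With trivial boundaries the transfer matrix $t(\lambda)$ is invariant under a quantum group \cite{kusk,menes}, and diagonal boundaries preserve a subalgebra \cite{done}. The non-diagonal $U_q(\widehat{gl_n})$ boundary of \cite{abad} was studied by Doikou \cite{doikou}. She extracted non-local charges from the asymptotics of the double row monodromy matrix $\cT(\lambda)$. Her main result \cite[Propositions 4.2 and 4.3]{doikou} is that, when the left boundary is trivial, $t(\lambda)$ commutes with $U_q(gl_{n-2})$ and with all these charges.

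The proof in \cite{doikou} works through exchange relations between the charges and the entries of $\cT(\lambda)$. It is written out for $n=3$, with a recursion indicated for general $n$. A uniform proof was given later in \cite[section 4]{twin}, following \cite{done}. It runs Sklyanin's commutativity argument, which uses unitarity and crossing, with one spectral parameter sent to infinity. The last step can be shortened by taking a quantum trace of the limiting reflection equation, as in the proof that quantum traces are central in the reflection equation algebra \cite{gps,gs}; see also \cite[Property 2.4]{annecy} for diagonal boundaries. This is the shortest route known to us. It still requires that $K(\lambda)$ solve (\ref{re}), that $\cT(\lambda)$ solve it too by Sklyanin's theorem, and that a limit be taken. It also does not directly give the generators of $U_q(gl_{n-2})$.

Here these three steps are removed, and no exchange relation among the entries of $\cT$ is derived or used. We write the transfer matrix as $t[K]$, where $K$ is now {\it any} matrix, and prove that
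\begin{equation}\label{intro}
t[K]\;T^\pm=T^\pm\;t\big[g^{\mp1}\,K\,g^{\pm1}\big].
\end{equation}
In this formula $T^\pm$ are the constant monodromy matrices and $g$ is the Hecke generator. The charges are the entries of $T^+K^+(T^-)^{-1}$ for a numerical matrix $K^+$. Their conservation therefore follows by applying (\ref{intro}) once with each sign, and the $U_q(gl_{n-2})$ invariance is read off from a block of the same identity.

Sections 2 and 3 fix the notation and establish (\ref{intro}). The symmetries are deduced in section 4, where Propositions 4.1--4.3 contain the statements with the same numbers in \cite{doikou}. The main theorem is Proposition 4.3. Its proof uses only Propositions 2.1, 3.1 and 3.2, each of which is proved in a few lines. The only facts taken from the literature are the standard properties of the $R$ matrix and Lax operator listed in sections 2.1 and 2.2.

Two ingredients of the argument are well known. The first is the invariance of the quantum trace \cite{frt,gps,gs}, which we reprove for completeness. The second is the device of moving $R^\pm T^\pm$ through the double row, used in \cite{kusk,menes} and \cite[Lemma 3]{nere} when $K$ commutes with $R^\pm$. What we add is to let $K$ transform instead of requiring it to commute. This leads to (\ref{intro}) and to the commutator formula (\ref{main}), which we have not seen stated elsewhere.

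\section{The bulk}

\subsection{The Hecke generator}

Let $n\ge2$, $q=e^{i\mu}$ and $w=q-q^{-1}\neq0$. Roots of unity are allowed. Let $\V={\mathbb C}^n$ have basis $v_j$ and matrix units $\hat e_{jk}$. On $\V\otimes\V$ define \cite{jimbo}
\begin{equation}\label{g}
g\,(v_j\otimes v_k)=q^{\delta_{jk}}\,v_k\otimes v_j+w\,\theta_{jk}\,v_j\otimes v_k,
\end{equation}
where $\theta_{jk}=1$ for $j>k$ and $\theta_{jk}=0$ otherwise. The matrix $g$ is symmetric, obeys the braid relation, and satisfies $g^2=\I+wg$. With ${\cal P}$ the permutation operator and $D_j=q^{\hat e_{jj}}$, set
\begin{equation}\label{R}
R^\pm={\cal P}\,g^{\pm1}=\sum_j\hat e_{jj}\otimes D_j^{\pm1}\pm w\sum_{j\lessgtr k}\hat e_{jk}\otimes\hat e_{kj}.
\end{equation}
The inverse of $R^\pm$ is obtained from this expression by $q\to q^{-1}$. The $R$ matrix in the homogeneous gradation is $R(\lambda)=\frac12(e^\lambda R^+-e^{-\lambda}R^-)$.

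Throughout, $a$ and $b$ label two auxiliary copies of $\V$. Unless other labels are shown, $g$ and $R^\pm$ act on $\V_a\otimes\V_b$.

\subsection{Lax operators and monodromy matrices}

The Lax operator of $U_q(gl_n)$ is $\cL(\lambda)=e^\lambda\cL^+-e^{-\lambda}\cL^-$, where $\cL^+$ is upper triangular and $\cL^-$ is lower triangular. It satisfies \cite{jimbo,frt}
\begin{equation}\label{rll}
R_{ab}(\lambda_1-\lambda_2)\,\cL_a(\lambda_1)\,\cL_b(\lambda_2)=\cL_b(\lambda_2)\,\cL_a(\lambda_1)\,R_{ab}(\lambda_1-\lambda_2).
\end{equation}
The entry $\cL^\pm_{jk}$ has weight $\epsilon_k-\epsilon_j$, and in terms of the Chevalley generators
\begin{equation}\label{chev}
\begin{gathered}
\cL^\pm_{jj}=q^{\pm\epsilon_j},\qquad
\cL^+_{j\,j+1}=w\,q^{(\epsilon_j+\epsilon_{j+1}-1)/2}f_j,\\
\cL^-_{j+1\,j}=-w\,q^{-(\epsilon_j+\epsilon_{j+1}-1)/2}e_j.
\end{gathered}
\end{equation}
In the fundamental representation $\cL^\pm$ becomes $R^\pm$.

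For a chain of $N$ sites with auxiliary space $0$, put
\begin{equation}
T(\lambda)=\cL_{0N}(\lambda)\cdots\cL_{01}(\lambda),\quad
T^\pm=\cL^\pm_{0N}\cdots\cL^\pm_{01},\quad
\hat T(\lambda)=T(-\lambda)^{-1}.
\end{equation}
The entries of $T^\pm$ are the coproducts $\Delta^{(N)}(\cL^\pm_{jk})\in U_q(gl_n)^{\otimes N}$. The matrices $T^\pm$ are triangular with invertible diagonal entries, hence invertible. Therefore
\[
\hat T(\lambda)=(-1)^Ne^{-N\lambda}\big((T^-)^{-1}+O(e^{-2\lambda})\big)
\]
exists as a formal series in $e^{-\lambda}$. In a finite dimensional representation it is the expansion of a rational function of $e^\lambda$.

The coefficients of $e^{\pm2\lambda_1}$ in (\ref{rll}) give $R^\pm\cL^\pm_a\cL_b(\lambda)=\cL_b(\lambda)\cL^\pm_aR^\pm$. Entries at different sites commute, so
\begin{equation}\label{rtt}
R^\pm\,T_a^\pm\,T_b(\lambda)=T_b(\lambda)\,T_a^\pm\,R^\pm,\qquad
\hat T_b(\lambda)\,R^\pm\,T_a^\pm=T_a^\pm\,R^\pm\,\hat T_b(\lambda).
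\end{equation}
The second relation is the first one at $-\lambda$, multiplied on both sides by $\hat T_b(\lambda)$.

\subsection{The quantum trace}

Let $M$ be the diagonal matrix with entries $M_j=q^{n-2j+1}$.

\medskip\noindent
{\bf Proposition 2.1.} {\it For any $n\times n$ matrix $X$ with entries in an algebra,}
\begin{equation}\label{qtr}
\tr_b\big\{M_b\,(R^\pm)^{-1}X_b\,R^\pm\big\}=\tr(MX)\;\I_a .
\end{equation}
{\it Proof:} Take the upper sign. As a matrix in $\V_a$, the product $(R^+)^{-1}X_bR^+$ is upper triangular. Its diagonal entries $D_j^{-1}XD_j$ each contribute $\tr(MX)$. For $j<k$ its $(j,k)$ entry is
\[
w\,D_j^{-1}X\hat e_{kj}-w\,\hat e_{kj}XD_k-w^2\sum_{j<l<k}\hat e_{lj}X\hat e_{kl},
\]
which contributes
\[
w\,X_{jk}\Big(q^{-1}M_j-qM_k-w\sum_{j<l<k}M_l\Big).
\]
The bracket telescopes to zero, because $wM_l=qM_l-qM_{l+1}$ and $qM_{j+1}=q^{-1}M_j$. The substitution $q\to q^{-1}$, $j\to n+1-j$ fixes $M$ and turns $R^+$ into $R^-$, which gives the lower sign. \finproof

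\section{The boundary}

\subsection{The $K$ matrix}

The boundary matrix of \cite{abad,doikou} depends on two parameters $m$ and $\zeta$. Its non-zero entries are
\begin{equation}\label{K}
\begin{aligned}
K_{11}(\lambda)&=e^{2\lambda}\cosh i\mu m-\cosh2i\mu\zeta,\\
K_{nn}(\lambda)&=e^{-2\lambda}\cosh i\mu m-\cosh2i\mu\zeta,\\
K_{1n}(\lambda)&=K_{n1}(\lambda)=-i\sinh2\lambda,\\
K_{jj}(\lambda)&=\cosh(2\lambda+i\mu m)-\cosh2i\mu\zeta,\qquad1<j<n.
\end{aligned}
\end{equation}
Put $p=e^{i\mu m}$, $s=-ip$ and $u=v_1+s\,v_n$. Then (\ref{K}) reads
\begin{equation}\label{Kplus}
K(\lambda)=K_{nn}(\lambda)\,\I+\sinh2\lambda\;K^+,\qquad K^+=p\,\I+p^{-1}uu^t .
\end{equation}
The one property of $K^+$ needed for the main theorem is the boundary relation of the affine Hecke algebra.

\medskip\noindent
{\bf Proposition 3.1.} {\it We have $[K_a^+,\;g\,K_a^+\,g]=0$.}

\smallskip\noindent
{\it Proof:} Let $E=uu^t\otimes\I$. Using $g^2=\I+wg$ and $p^2=-s^2$, the commutator equals $p^{-2}[F,g]$, where $F=EgE-ws^2E$. From (\ref{g}),
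\[
(u^t\otimes\I)\,g\,(u\otimes\I)=ws^2\,\I+q\,u'u'^{\,t},\qquad u'=v_1+q^{-1}s\,v_n .
\]
Hence $F=q\,(u\otimes u')(u\otimes u')^t$. The vector $u\otimes u'$ is a combination of $v_1\otimes v_1$, $v_n\otimes v_n$ and $q^{-1}v_1\otimes v_n+v_n\otimes v_1$, and $g$ multiplies each of these by $q$. Since $g$ is symmetric, $gF=qF=Fg$. \finproof

\subsection{The open spin chain and the boundary non-local charges}

{\bf Definition 3.1.} {\it For arbitrary numerical $n\times n$ matrices $K$ and $C$, let}
\begin{equation}\label{def}
t[K]=\tr_b\big\{M_b\,T_b(\lambda)\,K_b\,\hat T_b(\lambda)\big\},\qquad
Y[C]=T^+\,C\,(T^-)^{-1}.
\end{equation}
We also allow a numerical matrix on $\V_a\otimes\V_b$ in place of $K_b$. The value of $t[\,\cdot\,]$ is then a matrix in $\V_a$, computed entry by entry. Numerical matrices acting only on $\V_a$ may be moved in and out of $t[\,\cdot\,]$ on either side.

The double row monodromy matrix is $\cT(\lambda)=T(\lambda)K(\lambda)\hat T(\lambda)$, and the transfer matrix with trivial left boundary is
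\[
t(\lambda)=\tr\,M\cT(\lambda)=t[K(\lambda)].
\]
The boundary non-local charges $\cT^+_{jk}$ of \cite{doikou} are the entries of the leading coefficient of $\cT(\lambda)$:
\begin{equation}\label{charges}
\cT(\lambda)=\tfrac12(-1)^Ne^{2\lambda}\big(\cT^++O(e^{-2\lambda})\big),\qquad\cT^+=Y[K^+].
\end{equation}

\subsection{Covariance of the transfer matrix}

{\bf Proposition 3.2.} {\it For every numerical matrix $K$,}
\begin{equation}\label{cov}
t[K]\;T_a^\pm=T_a^\pm\;t\big[(R^\pm)^{-1}K_b\,R^\pm\big]=T_a^\pm\;t\big[g^{\mp1}K_a\,g^{\pm1}\big].
\end{equation}
{\it Proof:} Write $R=R^\pm$ and suppress $\lambda$. We move $T_a^\pm$ to the left, using the second relation of (\ref{rtt}), then $[T^\pm_a,K_b]=0$, then the first relation:
\[
R^{-1}\,(T_bK_b\hat T_b)\,R\;T_a^\pm
=R^{-1}\,T_b\,T_a^\pm\,K_b\,R\,\hat T_b
=T_a^\pm\;T_b\,(R^{-1}K_bR)\,\hat T_b .
\]
Multiply by $M_b$ and take the trace over $\V_b$. By Proposition 2.1 the left side becomes $t[K]\,T_a^\pm$, which proves the first equality. The second follows from $R^\pm={\cal P}g^{\pm1}$. \finproof

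\section{The symmetries}

We begin with the statement about the fundamental representation. There the boundary Hecke algebra of \cite{doikou} is generated by $g_{l\,l+1}-q$ for $1\le l<N$, together with $w^{-1}(K_1^+-p)$ acting on the first site.

\medskip\noindent
{\bf Proposition 4.1.} {\it In the fundamental representation the charges $\cT^+_{jk}$ commute with all $g_{l\,l+1}$ and with $K_1^+$.}

\smallskip\noindent
{\it Proof:} By the braid relation $g_{l\,l+1}$ commutes with $R^\pm_{0\,l+1}R^\pm_{0l}$, hence with $T^\pm$ and $\cT^+$. The only factor of $\cT^+$ acting on site $1$ is
\[
R^+_{01}K_0^+(R^-_{01})^{-1}=g_{10}\,K_1^+\,g_{10},
\]
and it commutes with $K_1^+$ by Proposition 3.1. \finproof

\medskip\noindent
{\bf Corollary.} {\it The open chain Hamiltonian of \cite{doikou}, a linear combination of these generators and the identity, commutes with the charges.}

\medskip
From now on no representation is chosen on the quantum spaces.

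\medskip\noindent
{\bf Proposition 4.2.} {\it Let $J$ be an interval of indices, and suppose that the rows and columns of $K$ labelled by $J$ agree with those of one scalar matrix. Then $t[K]$ commutes with $\Delta^{(N)}$ of the subalgebra $U_q(gl_{|J|})$ attached to $J$. In particular, taking $J=\{2,\dots,n-1\}$,}
\begin{equation}
\big[t(\lambda),\;\Delta^{(N)}(U_q(gl_{n-2}))\big]=0 .
\end{equation}
{\it Proof:} For $j,k\in J$ the matrix $K$ commutes with $\hat e_{jk}$, and so with the $(j,k)$ entries in $\V_a$ of $R^\pm$ and of its inverse. All matrices in (\ref{cov}) are triangular in $\V_a$ in the same sense, so we may restrict the identity to the block $J\times J$. On this block $(R^\pm)^{-1}K_bR^\pm=K_b$. Therefore $[t[K],T^\pm_{jk}]=0$ for $j,k\in J$.

By (\ref{chev}) it remains to treat the half powers $q^{\epsilon_j/2}$, $j\in J$. Because of the weights of $\cL_{kl}^\pm$, conjugation by $\Delta^{(N)}(q^{\epsilon_j/2})$ acts on $T$ and $\hat T$ as conjugation by $D_j^{-1/2}$. This matrix commutes with $K$ and $M$, so $t[K]$ is unchanged. \finproof

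\medskip
We come to the main theorem.

\medskip\noindent
{\bf Proposition 4.3.} {\it For arbitrary numerical matrices $K$ and $C$,}
\begin{equation}\label{main}
\big[\,t[K],\;Y_a[C]\,\big]=T_a^+\;t\Big[\,g^{-1}\,\big[K_a,\;g\,C_a\,g\big]\,g^{-1}\Big]\;(T_a^-)^{-1}.
\end{equation}
{\it In particular the transfer matrix commutes with all the boundary non-local charges:}
\begin{equation}\label{symm}
\big[t(\lambda),\;\cT^+_{jk}\big]=0,\qquad j,k\in\{1,\dots,n\}.
\end{equation}
{\it Proof:} Proposition 3.2 with the upper and the lower sign gives, respectively,
\begin{align*}
t[K]\;Y_a[C]&=T_a^+\;t\big[g^{-1}K_a\,g\,C_a\big]\;(T_a^-)^{-1},\\
Y_a[C]\;t[K]&=T_a^+\;t\big[C_a\,g\,K_a\,g^{-1}\big]\;(T_a^-)^{-1}.
\end{align*}
The difference is (\ref{main}). For $K=K(\lambda)$ and $C=K^+$ the inner commutator vanishes, by (\ref{Kplus}) and Proposition 3.1. \finproof

\medskip\noindent
$\blacklozenge$ {\it A different left boundary.} One more charge appears in \cite{doikou}. Since $\cT^+_{nn}=0$, the expansion of $\cT_{nn}(\lambda)$ starts one order later:
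\[
\cT_{nn}(\lambda)=\tfrac12(-1)^N\big(Z+O(e^{-2\lambda})\big).
\]
The coefficient $Z$ is the {\it affine charge}. In \cite{doikou} it is extracted in the principal gradation, with the affine generators acting through the evaluation map; the change of gradation only multiplies $\cT_{nn}(\lambda)$ by a scalar. The left boundary considered there,
\[
K^{(l)}(\lambda)=\mathrm{diag}\big(e^{-2\lambda-i\mu n},\dots,e^{-2\lambda-i\mu n},\,e^{2\lambda+i\mu n}\big),
\]
gives the transfer matrix
\begin{equation}\label{tbar}
\bar t(\lambda)=\tr\,MK^{(l)}(\lambda)\cT(\lambda)=q\,e^{2\lambda}\,\cT_{nn}(\lambda)+e^{-2\lambda}\sum_{j<n}q^{1-2j}\,\cT_{jj}(\lambda).
\end{equation}

\noindent
{\bf Proposition 4.4.} {\it The transfer matrix $\bar t(\lambda)$ commutes with $Z$ and with $\Delta^{(N)}(U_q(gl_{n-2}))$.}

\smallskip\noindent
{\it Proof:} We make the left boundary trivial by a gauge transformation that rotates the indices (compare \cite{done,nere}). Let
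\begin{gather*}
\omega(\lambda)=e^{2\lambda}\hat e_{1n}+\sum_{j<n}\hat e_{j+1\,j},\\
\tilde\cL(\lambda)=\omega(\lambda)\cL(\lambda)\omega(\lambda)^{-1},\qquad
\tilde K(\lambda)=\omega(\lambda)K(\lambda)\omega(-\lambda)^{-1},
\end{gather*}
and mark with a tilde everything built from $\tilde\cL$ and $\tilde K$. For $j,k<n$,
\[
\tilde\cL_{11}=\cL_{nn},\quad
\tilde\cL_{j+1\,k+1}=\cL_{jk},\quad
\tilde\cL_{1\,k+1}=-e^{\lambda}\cL^-_{nk},\quad
\tilde\cL_{j+1\,1}=e^{-\lambda}\cL^+_{jn}.
\]
Thus $\tilde\cL=e^\lambda\tilde\cL^+-e^{-\lambda}\tilde\cL^-$, again with $\tilde\cL^\pm$ triangular and with invertible diagonal entries. By (\ref{R}), $\omega_a(\lambda_1)\,\omega_b(\lambda_2)$ commutes with $R_{ab}(\lambda_1-\lambda_2)$, so $\tilde\cL$ satisfies (\ref{rll}). Hence (\ref{cov}) and (\ref{main}) hold with tildes. Moreover $\tilde\cT(\lambda)=\omega(\lambda)\cT(\lambda)\omega(-\lambda)^{-1}$, which gives
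\[
\tilde t[\tilde K(\lambda)]=q^{n-2}e^{2\lambda}\,\bar t(\lambda),\qquad
\tilde\cT_{11}(\lambda)=e^{4\lambda}\,\cT_{nn}(\lambda).
\]

Split $\V=\V'\oplus\V''$, where $\V'$ is spanned by $v_1,v_2$ and $\V''$ by the other basis vectors. The matrix $\tilde K(\lambda)$ is block diagonal. It is a scalar on $\V''$, and on $\V'$ it equals $K_{11}(\lambda)+e^{2\lambda}\sinh2\lambda\;C$, where
\[
C=-2\cosh2i\mu\zeta\;\hat e_{11}-i(\hat e_{12}+\hat e_{21}).
\]
So $\tilde K(\lambda)=\frac12e^{4\lambda}(C+O(e^{-2\lambda}))$, and therefore $Z=\tilde Y[C]_{11}$.

By (\ref{g}), the operator $gC_ag$ vanishes on $\V\otimes\V''$, acts as $C_b$ on $\V''\otimes\V'$, and preserves $\V'\otimes\V'$. It evidently commutes with $\tilde K_a(\lambda)$ on the first two subspaces. On the third it does so by Proposition 3.1, because $C$ restricted to $\V'$ is the matrix $K^+$ for $n=2$ and $p+p^{-1}=-2\cosh2i\mu\zeta$. Now (\ref{main}) gives $[\bar t(\lambda),Z]=0$.

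Finally, the first half of the proof of Proposition 4.2, applied to $\tilde K$ and $J=\{3,\dots,n\}$, shows that $\bar t(\lambda)$ commutes with $\tilde T^\pm_{j+1\,k+1}=T^\pm_{jk}$ for $1<j,k<n$. The second half applies directly to (\ref{tbar}), since $MK^{(l)}$ is diagonal. \finproof

\section{Comments}

Integrability played no part in Propositions 4.2 and 4.3. The only property of $T(\lambda)$ and $\hat T(\lambda)$ used in (\ref{cov}) is (\ref{rtt}), and this still holds, with the same $T^\pm$, when each of the $2N$ Lax operators in the double row has its own spectral parameter. Likewise $K(\lambda)$ may be replaced by any linear combination of $\I$ and $K^+$. The symmetry thus belongs to a much larger family of operators than Sklyanin's commuting one.

Other right boundaries need no new argument. Proposition 4.2 with $K=\I$ gives the full $U_q(gl_n)$ invariance of \cite{kusk,menes}. With a diagonal $K$ made of two scalar blocks it gives the $U_q(gl_l)\otimes U_q(gl_{n-l})$ invariance of \cite{done}. By (\ref{main}), every numerical solution $C$ of $[K_a,gC_ag]=0$ supplies conserved charges $Y[C]_{jk}$. The entries of $Y[C]$ generate a coideal subalgebra, and we refer to \cite{kost} for the structure of such algebras.

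We have not rederived the individual exchange relations, or the non-vanishing commutator $[t(\lambda),Z]$, computed in \cite{doikou}. They are not needed for any of the symmetry statements.

\end{document}
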